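\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\mS}{\mathbb S}
\newcommand{\mT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}

\begin{document}
\title{The Kakimizu complex for all genus one knots in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all the simplicial complexes that occur as the Kakimizu complex of a genus one knot in $\mS^3$. This removes the hyperbolicity hypothesis from a theorem of Valdez-S\'anchez. Each complex is the join of a simplex with at most two complexes built from arcs in a marked disk. We determine exactly which joins occur, and realize each by infinitely many knots.
\end{abstract}
\maketitle

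\section{Introduction}

Let $K\subset\mS^3$ be a knot and $X_K$ its exterior. The Kakimizu complex $MS(K)$ of \cite{Ka} has one vertex for each isotopy class of minimal genus Seifert surfaces in $X_K$, and vertices span a simplex when they have disjoint representatives. If $K$ has genus one we call these surfaces {\it Seifert tori}.

For hyperbolic knots of genus one the complex is known. Tsutsumi \cite{Ts} bounded the number of disjoint nonparallel Seifert tori by seven, and Valdez-S\'anchez \cite{V1} found the sharp bound of five. He then proved \cite[Theorem 1]{V2} that $MS(K)$ is either a simplex of dimension at most $4$, or two simplices of the same dimension $1$, $2$ or $3$ glued along a facet. A class of these knots is studied further in \cite{EGMR}. The bound $\operatorname{diam}MS(K)\le2$ was proved for atoroidal genus one knots in \cite{SS}, and under a hypothesis on the Alexander polynomial in \cite{LY}.

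The classification in \cite{V2} fails for satellite knots. Banks \cite{Ba} found a genus one knot with a locally infinite complex, Eudave-Mu\~noz and Teragaito \cite{ET} found satellites with six disjoint Seifert tori, and examples of unbounded dimension appear in \cite[\S1]{V2}. The JSJ decomposition is used in \cite{JPW} to study $MS(K)$ up to quasi-isometry. Here we determine $MS(K)$ up to isomorphism for every genus one knot.

Fix a square with $n\ge1$ marked interior points. Let $A_n$ be the set of isotopy classes of arcs that join its left side to its right side and avoid the marked points. Write $a\le a'$ if $a$ can be drawn disjoint from and below $a'$. For a poset $P$ with a least and a greatest element, let $\langle P\rangle$ be the complex of chains of $P$ that avoid these two elements. Using the product order, put
\[
\cA_n=\langle A_n\rangle,\qquad \cB_n=\langle\{0,1\}\times A_n\rangle .
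\]
Thus $\cA_1$ is empty, $\cB_1$ is a pair of points and $\cA_2$ is an infinite discrete set. We write $\Delta^d$ for the $d$-simplex and $*$ for the join.

\begin{thm}\label{main}
The Kakimizu complexes of genus one knots in $\mS^3$ are exactly the following:
\begin{enumerate}
\item $\Delta^d$ with $0\le d\le4$, and $\Delta^d*\cB_1$ with $0\le d\le2$;
\item $\Delta^d*\cB_n$ with $n\ge2$ and $0\le d\le1$;
\item $\Delta^d*\cA_2$ with $0\le d\le4$, and $\Delta^d*\cA_n$ with $n\ge3$ and $1\le d\le3$;
\item $\Delta^1*\cA_2*\cA_2$, and $\Delta^d*\cA_m*\cA_n$ with $m,n\ge2$ and $2\le d\le3$.
\end{enumerate}
Each of them occurs for infinitely many knots.
\end{thm}

Part (1) is the list of \cite{V2}, and the other complexes are infinite. The proof shows that a subscript $n\ge3$ comes from a companion with $n$ prime summands, and a subscript $2$ from a composite, cable or torus knot companion. This gives the following.

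\begin{cor}
Let $K\subset\mS^3$ be any genus one knot.
\begin{enumerate}
\item $MS(K)$ is a cone, so its diameter is at most $2$.
\item If $MS(K)$ is locally finite then it is on the list for hyperbolic knots, and so has at most five vertices.
\item If $K$ has no composite companion then it bounds at most six disjoint nonparallel Seifert tori. This bound is sharp.
\end{enumerate}
\end{cor}

Section~\ref{prelim} collects the background. In Section~\ref{tori} we cut $X_K$ into blocks and express $MS(K)$ as a join. The description of a block combines the exchange trick of \cite{V2} (compare the reordering of guts in \cite{AZ}) with the vertical annuli used in \cite{Ba}. The main work is to decide which blocks can occur together, and this is done in Sections~\ref{two} and~\ref{one}. There we re-embed the hyperbolic piece of $X_K$ next to $K$ in the exterior of a trivial link, and apply Taylor's theorem on 2-handle additions and the Gordon--Luecke theorem on nonintegral toroidal surgeries. We use the results of \cite{V1,V2} throughout. Section~\ref{examples} contains the examples.

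\section{Preliminaries}\label{prelim}

We write $M(c)$ for the result of adding a 2-handle to $M$ along $c\subset\partial M$, or of Dehn filling if $c$ lies on a torus. The distance between slopes is $\Delta(\cdot,\cdot)$. The symbol $\mathbb D^2(*,*)$ denotes a Seifert fiber space over the disk with two exceptional fibers.

\subsection{The root of the exterior}
A trefoil has a unique Seifert torus, so let $K$ be any other genus one knot. It is prime and is not a cable or torus knot. Hence the JSJ piece $Y$ containing $\partial X_K$ is hyperbolic; we call it the {\it root}. The rest of $X_K$ consists of nontrivial knot exteriors $M_j$. We reserve the word {\it cusp} for the tori $\partial M_j$.

The root is the exterior of a link $K\cup O$, where $O$ is a trivial link and the longitude $\lambda_j$ of its component $O_j$ is the meridian of $M_j$; see \cite{Bu}. The exterior
\[
E=Y\cup N(K)
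\]
of $O$ is a connected sum of solid tori.

The root contains a Seifert torus. Indeed, $Y$ has no essential annuli, so a Seifert torus that meets the cusps minimally either lies in $Y$ or leaves $Y$ along a single annulus. That annulus can be replaced by one in the cusp. Conversely, suppose that $K\cup O$ is hyperbolic, $O$ is trivial and $K$ bounds a Seifert torus missing $O$. Gluing in any nontrivial knot exteriors, with meridians on the $\lambda_j$, gives a genus one knot with this root.

\subsection{Regions and pieces}
Disjoint Seifert tori in $Y$ cut it into {\it regions}. A region $R$ has a bottom $T_-$ and a top $T_+$, joined by an annulus whose core $J$ is the longitude of $K$. It is {\it trivial} if it is a product, and {\it minimal} if each Seifert torus in it is parallel to $T_-$ or $T_+$. A region containing a nontrivial region is nontrivial \cite{Wa}. Regions without cusps are pairs in the sense of \cite{V2}.

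Fix a collection $\mT$ of disjoint nonparallel Seifert tori in $Y$ that cannot be enlarged. It cuts $Y$ into $N=|\mT|$ minimal regions, the {\it pieces}.

A {\it circle} in a Seifert torus will mean a nonseparating simple closed curve. A {\it companion} of a circle $\om\subset T_\pm$ in $R$ is a submanifold $V$, attached along $N(\om)$, which is either a solid torus around which $\om$ runs $p\ge2$ times or a collar of a cusp. As $Y$ is hyperbolic, an annulus with both ends parallel to $\om$ in $T_\pm$ is either parallel into $T_\pm$ or cuts off a companion.

The region $N(T_\pm\cup V)$ is called {\it simple of index $p$} in the first case and {\it cusped} in the second. Simple regions are minimal \cite[Lemma 2.3.12]{V2}. So are cusped regions, since a suitable filling makes them trivial. A piece that contains a companion is therefore simple or cusped, and we call it a {\it core piece}. In a cusped piece, $\om$ is parallel to a slope $r$ on the cusp $\partial M_j$. We call $\Delta(r,\lambda_j)$ the {\it order} of the piece.

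A {\it spanning annulus} joins a circle of $T_-$ to a circle of $T_+$. A nontrivial region with a spanning annulus is {\it annular}. The ends of the annulus are then unique, because two spanning annuli with different ends would fill out a product (see \cite[Lemma 3.1.1]{V2}). We call these ends {\it the circles of the region}. Core pieces are annular, and the other annular pieces are said to have {\it index one}.

\begin{lem}\label{comp}
\begin{enumerate}
\item Two disjoint companions are never joined by an annulus whose ends are parallel to their circles.
\item If a nontrivial region without cusps has an essential disk meeting $J$ twice, then it is simple, and the circles of $T_\pm$ that miss the disk have companions.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), a neighborhood of the union would be Seifert fibered over a disk with two cone points or holes. Its frontier would be an essential torus in $Y$. In (2), the disk cuts the region into a solid torus. The circles are not longitudes of it, since the region is nontrivial.
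\end{proof}

To say that a circle is {\it primitive} in $R$ includes the assertion that $R$ is a handlebody. A region is {\it basic} for circles $\om\subset T_-$ and $\om'\subset T_+$ if they are primitive and are separated by a disk. A handlebody piece of index one is called a {\it primitive piece}. We need the following facts from \cite{V1}, \cite[\S\S2.2--2.3]{V2}. They also hold upside down.

\begin{lem}[\cite{V1,V2}]\label{facts}
Let $R$ be a region without cusps.
\begin{enumerate}
\item[(H1)] $R$ is a handlebody or is boundary irreducible. In a handlebody, $\partial R\setminus\om$ compresses iff $\om$ is primitive or a proper power, and $\om$ is a proper power iff it has a companion.
\item[(H2)] The union of $R$ and an adjacent simple region is a handlebody iff the circle of the simple region is primitive in $R$. A circle is primitive in a simple region iff it meets the circle of that region once.
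\item[(H3)] If $\om\subset T_-$ is primitive in $R$, then $R$ contains at most two pieces. If it contains two, then the upper one is simple, with circle $\eta$ say, and the lower one is basic for $\om,\eta$.
\item[(H4)] A nontrivial handlebody piece $R$ is simple or primitive, or else $R(J)$ is hyperbolic. A basic region is minimal and is not a primitive piece. In a primitive piece, the only primitive circles are the ends of the spanning annulus.
\end{enumerate}
\end{lem}
For (H3), attach a simple pair along $\om$ and apply the description of maximal pairs in \cite[\S\S2.3.5, 2.3.9]{V2}.

\begin{lem}\label{four}
Let $\om\subset T_-$ and $\om'\subset T_+$ have no companions in a region $R$, which may contain cusps. If the four-holed sphere complementary to them compresses in $R$, then either $R$ is basic for $\om,\om'$, or they are primitive and cobound an annulus.
\end{lem}
\begin{proof}
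The compression yields either one torus containing both circles, or two tori containing one each. Each torus bounds a solid torus or a cusp collar in $R$. Since there are no companions, it bounds a solid torus in which the circles are longitudes.
\end{proof}

\subsection{Rational tangles}\label{rat}
Let $H$ be a genus two handlebody, and take two primitive annuli in $\partial H$ that are separated by a disk with boundary $u$. Let $J$ be an essential curve in the complementary four-holed sphere, meeting $u$ minimally in $2q$ points. Adding 2-handles along the annuli gives a ball in which the cocores form a rational tangle. So $H(J)$ is the exterior of a two-bridge knot or link of determinant $q$, and the annuli are meridional. This arises in two ways.
\begin{itemize}
\item $H$ is a basic region. Then $q$ is even and positive, and $q=2$ iff $H$ is trivial \cite[Lemma 2.4.2]{V2}.
\item $H$ is a primitive piece cut along its spanning annulus. Then $q$ is odd, and $q\ge3$ by Lemma~\ref{comp}(2).
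\end{itemize}

\subsection{Handle additions and surgeries}
Let $u\subset\partial W$ be a curve and $\Sigma\subset W$ a surface. A {\it $u$-compression} of $\Sigma$ is a disk, with interior disjoint from $\Sigma$, that is bounded by an arc of $u$ and an arc in $\Sigma$.

\begin{lem}[Taylor]\label{taylor}
Let $W$ be a region without cusps and $u\subset\partial W$ a curve. Assume one of the following:
\begin{enumerate}
\item[(a)] $\gamma=u$ is separating, and $W(u)$ is a connected sum of two solid tori;
\item[(b)] $\gamma=u\sqcup\om\sqcup\om'$ consists of nonseparating curves cutting $\partial W$ into two pants, and $W(u)$ is a solid torus with meridian $\om$.
\end{enumerate}
Assume that no component of $\gamma$ bounds a disk in $W$. Let $\Sigma\subset W$ be an incompressible annulus or once-punctured torus that meets $\gamma$ minimally, meets $u$, and has no $u$-compression. Then
\[
|\partial\Sigma\cap u|-|\partial\Sigma\cap(\gamma\setminus u)|\le-2\chi(\Sigma).
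\]
\end{lem}
\begin{proof}
The sutured manifold $(W,\gamma)$ is taut by \cite[Lemma 4.1]{T2}. By \cite[Theorem 2.1]{T2}, which is proved in \cite{T1}, there are three possibilities: $W(u)$ has a lens space summand, or $(W(u),\gamma\setminus u)$ is taut, or $-2\chi(\Sigma)+|\Sigma\cap\gamma|\ge2|\Sigma\cap u|$. Each of (a) and (b) excludes the first two.
\end{proof}

\begin{lem}[\cite{KO,GL2,EM}]\label{em}
Let $F$ be an incompressible twice-punctured torus in the exterior of a knot in $\mS^3$, with slope $\rho$ at distance $q\ge2$ from the meridian. Suppose that $F$ cuts the exterior into two genus two handlebodies $H_1,H_2$. Then $q=2$, and each $H_i(\rho)$ has the form $\mathbb D^2(*,*)$.
\end{lem}
Here the knot is hyperbolic by \cite[Lemma 3.14]{KO}, so it is an Eudave-Mu\~noz knot by \cite{GL2}, and its toroidal surgery is described in \cite{EM}. The same combination is used in \cite[\S6.2]{V2}.

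\section{Seifert tori in $X_K$}\label{tori}

\subsection{Blocks}
Two adjacent annular pieces are {\it matched} if their circles in the common torus agree. A {\it run} is a maximal sequence of annular pieces, each matched with the next. A run cannot close up, since its spanning annuli would then form a nonseparating closed surface in $\mS^3$. By Lemma~\ref{comp}(1), a run has at most one core piece. A run with a core piece is a {\it core block}. Each piece outside the core blocks counts as a block by itself.

Consider a core block with $k\ge0$ pieces of index one. Extend its companion to the top and bottom of the block by thickened spanning annuli. The result is a solid torus or cusp collar $C$, which meets the rest $Z$ of the block in two annuli, the {\it walls}. There are pants $Q_0,\dots,Q_k$ in $Z$, starting with its bottom and ending with its top. The part $Z_i$ between $Q_{i-1}$ and $Q_i$ is the $i$th piece of index one, cut along its spanning annulus.

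Let $\wh C=C$ if $C$ is a solid torus, and $\wh C=C\cup M_j$ otherwise. Suppose that $\wh C$ contains an essential annulus with the slope of the walls. Then the JSJ piece of $\wh C$ at its boundary fibers over a square with $n\ge2$ marked points (cone points or holes), and the walls lie over the left and right sides. There are two possibilities:
\begin{itemize}
\item the order is $0$, and $M_j$ is the exterior of a sum of $n$ prime knots;
\item the order is $1$, $n=2$, and $M_j$ is the exterior of a cable or torus knot.
\end{itemize}
In all other cases put $n=1$, and fiber a collar of $\partial\wh C$ over a square with one hole.

For $(i,a)\in\{0,\dots,k\}\times A_n$, let $S(i,a)$ be the Seifert torus made of $Q_i$ and the vertical annulus over $a$. The least and greatest labels give the bottom and top of the block. Using only the two extreme arcs, we may change $\mT$ so that the core piece occupies any chosen position in its block. This is the exchange trick of \cite[\S5.3]{V2}.

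\begin{prop}\label{join}
If there are $b$ blocks, then $MS(K)$ is the join of $\Delta^{b-1}$ with the complexes $\langle\{0,\dots,k\}\times A_n\rangle$ of the core blocks.
\end{prop}
\begin{proof}
(I) {\it Each Seifert torus $S\subset X_K$ is isotopic to a member of $\mT$ or to some $S(i,a)$.}

Make $S$ meet $\mT$ minimally, and then the cusps. As in \cite[Lemma 4.2.1]{V2}, the curves of $S\cap\mT$ are nonseparating in both surfaces. Indeed, capped Seifert tori are incompressible in $X_K(J)$ by \cite[Corollary 8.3]{Ga}, and annuli with boundary on $\partial X_K$ are boundary parallel.

Suppose first that $S$ misses $\mT$. If it lies in $Y$, it is parallel to a member of $\mT$. If not, a neighborhood of the pants $S\cap Y$ and the cusp that it meets is a cusped region. This region is the whole piece, so $S=S(i,a)$.

Now suppose that $\mT$ cuts $S$ into a pants $S_0$ and a chain of annuli. Each annulus either crosses a piece, with the $M_j$ filled in, or turns back in it. An annulus that meets a cusp gives its ends companions. So crossings occur only in annular pieces and turns only in core pieces, always along the circles of the piece. Hence the chain lies in one run.

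Two successive turns would lie in different core pieces of this run, so there is at most one turn. A loop in $S$ has zero algebraic intersection with $\mT$. So there is exactly one turn, and the chain begins and ends on the same torus $T\in\mT$. Say that the chain lies above $T$, and that $S_0$ lies in the piece $R$ below $T$. By Lemma~\ref{comp}(1), $S_0$ misses the cusps.

Close $S_0$ up to a Seifert torus with an annulus of $T$. If the result were parallel to $T$ in $R$, we could reduce $S\cap\mT$. So it is parallel to the bottom of $R$. Thus $R$ belongs to the same block, and $S$ is isotopic to the union of some $Q_i$ and an annulus $A$ in that block.

Consider a component of $A\setminus\wh C$. It cannot join the two walls, for it would close up across $C$ to a nonseparating closed surface. It is therefore parallel into one wall, by Lemma~\ref{comp}(1). So $A$ can be moved into $\wh C$, where it is isotopic to a vertical annulus.

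\smallskip
(II) {\it If $S=S(i,a)$ and $S'=S(i',a')$ can be made disjoint, then their labels are comparable.}

Choose representatives with disjoint pants, allowing either order if $i=i'$, and with arcs that cross as few times as possible. If the arcs are disjoint we are done. Otherwise there is a product region $\Pi$ between a component of $S\setminus S'$ and a component of $S'\setminus S$, by \cite[Proposition 4.8]{Sa}.

If these components are annuli, then $\Pi$ lies over an unmarked bigon, contrary to our choice. If they are pants, then $J$ is not null-homologous in $\Pi$, so $\Pi$ contains no Seifert torus. Thus $\Pi$ consists of the part of $Z$ between $Q_i$ and $Q_{i'}$, together with the parts over two triangles, one at each side of the square. The boundary curves of the pants are primitive in $\Pi$, so the triangles are unmarked. Then this part of $Z$ is a product, and $i=i'$. Exchanging the two pants removes two crossings, a contradiction.

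\smallskip
(III) The tori of a chain of labels can be made simultaneously disjoint, and tori in different blocks are disjoint. Two different tori of this kind are not parallel, because each region between them contains a piece, some $Z_i$, or the part over a marked point. By \cite{Wa} they are not isotopic. The $b$ tori that bound the blocks give the factor $\Delta^{b-1}$.
\end{proof}

\subsection{Twisting cusps away}
\begin{lem}\label{twist}
Fill the cusp $\partial M_j$ along a slope that meets $\lambda_j$ once. For all but finitely many such slopes the result is again a root, and each piece stays nontrivial, except for a cusped piece of order $0$ containing that cusp.
\end{lem}
\begin{proof}
The filling twists $K$ along a disk bounded by $O_j$, and leaves the rest of $O$ a trivial link. It is almost always hyperbolic, by Thurston's theorem.

Suppose that a piece becomes trivial for infinitely many of the slopes. Then a knot in $T\times I$ has a nonintegral surgery giving a product. By Ni \cite{Ni}, a knot with a nontrivial product surgery either lies in a level, or has a one-crossing projection and the surgery is integral. So the piece is cusped. Its slope $r$ meets infinitely many of our slopes once, whence $r=\lambda_j$.
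\end{proof}

We call this {\it twisting the cusp away}. Afterwards we discard parallel tori and enlarge $\mT$ to a maximal collection. A cusped piece of positive order containing the cusp becomes simple, and the other cusped pieces keep their orders. Unless a piece of order $0$ is destroyed, $N$ does not decrease. Nor does the number $k$ of any core block: as in (I) above, its spanning annuli cross the new pieces without turning.

\begin{prop}\label{finite}
If no cusped piece has order $0$, then $N\le5$ and the sum of the numbers $k$ over all core blocks is at most $1$. If this sum is $1$, then $N\le4$.
\end{prop}
\begin{proof}
Twist all cusps away. By Proposition~\ref{join}, the complex of the resulting hyperbolic knot has dimension at least $N-1$, and has at least $\prod(k+1)$ top-dimensional simplices. Now apply \cite[Theorem 1]{V2}.
\end{proof}

\section{Two or more cusped pieces}\label{two}

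We now work in $E$ and shrink $N(K)$ to $K$. A cusped piece $L$, with circle $\om$ and slope $r$, is a neighborhood of its cusp together with a pants $Q$. This pants is bounded by $K$ and by two curves of slope $r$ on the cusp.

For $T\in\mT$, the union $Q\cup T$ is a twice-punctured torus in $E$. Its two sides are the two regions between $L$ and $T$, and it lies in the boundary of each as the complement of $\om$. In the same way, the pants of two cusped pieces form a four-holed sphere as in Lemma~\ref{four}. We will use the following observation.

\begin{itemize}
\item[(F)] Suppose that $L$ lies between regions $B,B'$, each of which is basic for $\om$ and the circle of a core block at its other end. Then in $E(r)$ the union $B\cup L\cup B'$ becomes a 2-handle attached along $J$, together with two collars.
\end{itemize}
Indeed, $Q$ caps off to a disk. The regions $B,B'$ become the solid tori $B(\om),B'(\om)$, in which the other basic circles are longitudes.

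\begin{lem}\label{all}
If every piece is cusped, then none has order $0$.
\end{lem}
\begin{proof}
Fill each cusp of $E$ along its slope $r$. The capped pants exhibit the result as a connected sum of manifolds $(T\times I)(\om\sqcup\om')$, where $\om\ne\om'$ are the circles of adjacent pieces. So it is a rational homology sphere. A piece of order $0$ would give it a summand $\mS^1\times\mS^2$.
\end{proof}

\begin{prop}\label{twoprop}
If there are at least two cusped pieces, then there are exactly two. Each is a block by itself, and each of the two regions between them contains at most one piece.
\end{prop}
\begin{proof}
Twist away all cusps but those of two or three cusped pieces, keeping three if possible. Then $E$ is reducible and all regions are irreducible. So each four-holed sphere formed by two of our pants compresses. By Lemmas~\ref{four} and~\ref{comp}(1), one of the two regions between any two cusped pieces is basic for their circles.

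\smallskip
(I) Suppose that there are three cusped pieces $L_1,L_2,L_3$. A region with a cusp is not basic, so the three regions $B_{12},B_{23},B_{31}$ between them are basic. By (F), filling the cusp of $L_3$ along its slope gives $B_{12}(J)$, the exterior of a nonsplit two-bridge link. But this filling of $E$ is reducible. So there are just two cusped pieces, $L_1$ and $L_2$.

\smallskip
(II) Suppose that the block of $L_1$ has $k\ge1$. By (H4), a region containing a piece of index one is not basic. If the block of $L_2$ also had such a piece, we could put each $L_i$ at the bottom of its block, and then neither region between them would be basic. So $L_2$ is a block by itself. Putting $L_1$ first at the bottom and then at the top of its block shows that both regions between this block and $L_2$ are basic.

By Lemma~\ref{four}, $Q_0\cup Q_k$ does not compress on the side containing $L_2$. So it compresses in $Z$. By Lemma~\ref{four} and (H3), $k=1$ and the piece of index one is primitive. By (F) and \S\ref{rat}, filling the cusp of $L_2$ along its slope gives the nontrivial knot exterior $Z(J)$. But this filling of $E$ has compressible boundary. Hence $k=0$.

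\smallskip
(III) Let $B$ and $W$ be the regions between $L_1$ and $L_2$, with $B$ basic, and let $u$ bound the separating disk of $B$. Then $E\cong W(u)$ and $|u\cap J|\ge4$. Suppose that some $T\in\mT$ divides $W$ into two nontrivial regions. Then $W$ is not basic, so $u$ bounds no disk in $W$.

A $u$-compression of $T$ would be an essential disk in one of these two regions, meeting $J$ twice and missing the circle of $L_1$ or $L_2$. Lemma~\ref{comp} forbids this. So Lemma~\ref{taylor}(a) gives $|u\cap J|\le2$, a contradiction.
\end{proof}

\section{One cusped piece}\label{one}

In this section there is exactly one cusped piece $L$, and its order is $0$ or $1$. Its slope is $r$, and we write $\om$ for the circles of its block. To prove the three propositions below we may twist the other cusps away, so that $E$ is a solid torus. Each twice-punctured torus $Q\cup T$ then compresses in $E$. By (H1) and Lemma~\ref{comp}(1) we obtain:
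\begin{itemize}
\item[(P)] For each $T\in\mT$, the circle $\om$ is primitive in one of the two regions between $L$ and $T$.
\end{itemize}

\subsection{Pieces of index one}
\begin{prop}\label{own}
If the block of $L$ has $k\ge1$, then $k=1$ and $N\le3$.
\end{prop}
\begin{proof}
Put $L$ at one end of its block. If we twist its cusp away, the other $k$ pieces of the block form an annular pair of index one in the exterior of a hyperbolic knot. Such a pair is minimal by \cite[Proposition 5.2.3(1)]{V2}. So $k=1$.

Return to $E$, and let $W$ be the region complementary to the block. Suppose that some $T\in\mT$ divides $W$ into nontrivial regions $W_1,W_2$. Then $W$ is not basic, and its two circles $\om$ cobound no annulus in $W$. By Lemma~\ref{four}, $Q_0\cup Q_1$ is incompressible in $W$, so it compresses in $Z$. Thus \S\ref{rat} applies to $Z$. It gives a disk with boundary $u$ such that $E\cong W(u)$ and $|u\cap J|=2q\ge6$.

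\smallskip
{\bf Case 1:} {\it $L$ has order $0$.}
Apply Lemma~\ref{taylor}(b), taking for $\gamma$ the curve $u$ and the two circles $\om$. As before, $T$ has no $u$-compression by Lemma~\ref{comp}. We get $2q\le2$, a contradiction.

\smallskip
{\bf Case 2:} {\it $L$ has order $1$.}
Put $L$ next to $W_i$ and apply (P) to $T$. The other region between $L$ and $T$ has at least two pieces, and the one next to $L$ has index one. By (H3) and (H4), $\om$ is not primitive there. So it is primitive in $W_i$.

Now $E(r)=\mS^3$, and the core of the filling is a trivial knot. The double branched cover over this knot is again $\mS^3$. In it, the rational tangle given by $Z$ lifts to a neighborhood of a knot $\kappa$. The preimage $F$ of $T$ lies in the exterior of $\kappa$, and has two boundary curves at distance $q$ from the meridian. This slope is not the longitude, so $F$ is connected. Thus it is a twice-punctured torus.

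The sides of $F$ are double covers of the solid tori $W_i(\om)$, branched over the cocores of the 2-handles. These arcs are trivial because $\om$ is primitive. So both sides are genus two handlebodies.

If $F$ compressed, the equivariant loop theorem would give either a compression of $T$, or an annulus in some $W_i$ from $\om$ to $T$. The first is impossible, and the second would extend the block. Lemma~\ref{em} now gives $q=2$, a contradiction.
\end{proof}

\begin{prop}\label{other}
Every core block not containing $L$ has $k=0$.
\end{prop}
\begin{proof}
Suppose that $C\cup Z$ is such a block with $k\ge1$, and let $\eta$ denote its circles. By Proposition~\ref{own}, $L$ is a block by itself. Let $B$ be the region from $L$ up to $C\cup Z$, and $B'$ the region from $C\cup Z$ up to $L$.

Put the simple piece at the bottom of its block, and apply (P) to its top. The upper region contains a piece of index one. By (H3) and (H4), $\om$ could be primitive in this region only if it were a single primitive piece with circle $\om$. That would contradict Lemma~\ref{comp}(1). So $\om$ is primitive in the lower region. By (H3), or by (H2) if $B$ is trivial, $B$ is basic for $\om,\eta$. Symmetrically, so is $B'$.

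Embed $E$ in $\mS^3$ as a knotted solid torus. Then $Q_0\cup Q_k$ is a planar surface in the exterior of the core of $C$, with slope at distance at least $2$ from the meridian. Such a surface compresses \cite{GL1}; see also \cite[\S5.1]{V2}. The compressing disk can be moved off the knot exterior $\mS^3\setminus E$. By Lemma~\ref{four} it does not lie in $B'\cup L\cup B$, so it lies in $Z$. Hence $k=1$, and $Z(J)$ is the exterior of a nontrivial two-bridge knot with meridian $\eta$.

By (F), $E(r)=Z(J)\cup C$ is a nonintegral surgery on this knot. It has finite first homology, and it is not $\mS^3$ by \cite{CGLS}. But $E(r)$ is $\mS^1\times\mS^2$ or $\mS^3$.
\end{proof}

\subsection{The bound for order zero}
\begin{prop}\label{zero}
If $L$ has order $0$, then $N\le4$.
\end{prop}
\begin{proof}
Suppose that the pieces are $L,P_1,\dots,P_s$ in ascending order, with $s\ge4$. Let $T_i$ be the top of $P_i$. Apply (P) and (H3) to $T_2$. After turning the picture upside down if necessary, $\om$ is primitive in $U=P_1\cup P_2$. Applying them to $T_3$ shows that $\om$ is also primitive in $U'=P_4\cup\dots\cup P_s$. By (H3), $P_2$ is simple, say with circle $\om_2$ and index $p$, and $P_1$ is basic for $\om,\om_2$.

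Put $W=P_3\cup U'$ and $F=Q\cup T_2$, and identify $\partial U$ with $\partial W$ along $F$. We view $F$ as a torus with two punctures $z,w$, so that $J$ surrounds an arc $\delta$ from $z$ to $w$. Let $u\subset F$ bound the unique nonseparating disk of $U$ that misses $\om$. Then $W(u)\cong E$, with meridian $\om$.

The handlebody $U$ is $P_1$ with a solid torus attached along $\om_2$. So the separating disk $D$ of $P_1$ cuts off a once-punctured torus in $F$ containing $u$ and $\om_2$. These two curves meet in $p$ points, {\it coherently}, that is, always with the same sign.

\smallskip
(I) {\it $P_2\cup P_3$ is a handlebody.}

The closed surface $T_1\cup T_3$ compresses in $E$. Suppose that it does so in $U'\cup L\cup P_1$, along a disk meeting $Q$ minimally. The disk does meet $Q$, since $T_1$ and $T_3$ are incompressible. An outermost subdisk is essential in $P_1$ or $U'$, meets $J$ twice and misses $\om$. This contradicts Lemma~\ref{comp}, and (I) follows from (H1).

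\smallskip
(II) {\it Let $\zeta\subset F$ be a curve that meets $u$ minimally, with $\sigma>0$ changes of sign along $\zeta$. Then there is a curve $\om'\subset F$ as in Lemma~\ref{taylor}(b) with $|\zeta\cap u|-|\zeta\cap\om'|=\sigma$.}

This is a variant of the choice of sutures in \cite[\S4]{T2}. Cut $F$ along $u$, to get a sphere with holes $u^+,u^-,z,w$. There are $\sigma/2$ arcs of $\zeta$ with both ends on $u^+$, and as many with both ends on $u^-$. Since all these arcs are disjoint, those at $u^+$ cut off one puncture, say $z$, and those at $u^-$ cut off $w$. Take $\om'$ to separate $u^+,z$ from $u^-,w$, missing these arcs and meeting each other arc once.

\smallskip
(III) {\it $P_3$ is simple.}

Suppose not. Apply (II) to $\zeta=J$, and Lemma~\ref{taylor}(b) to $T_3\subset W$. We check the hypotheses. The curve $u$ bounds no disk in $W$, since $W(u)$ is irreducible. If $\om'$ bounded a disk, then $\om$ would be primitive in $W$, and $P_3$ would be simple by (H3). Lemma~\ref{comp} excludes a $u$-compression in $P_3$ or in $U'$.

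So $J$ has only two changes of sign, which means that $\delta$ meets $u$ coherently. Let $2m$ be the determinant of the two-bridge link with exterior $P_1(J)$. The arc $\delta$ runs $m$ times through the punctured torus cut off by $D$, parallel to $\om_2$. The signed count of these passages is the linking number, which is therefore $\pm m$. The only such two-bridge links are the $(2,\pm2m)$ torus links. By (H4), $P_1$ is simple. Let $\om_1$ be its circle, which meets both $\om$ and $\om_2$ once by (H2).

Fill the cusp along a slope meeting $\lambda_j$ once. Then $E$ becomes $\mS^3$ and $L$ becomes a product. Let $\kappa$ be the core of the companion in $P_1$. The twice-punctured torus $F_1=(T_1\setminus N(\om_1))\cup T_3$ has nonintegral slope on $\kappa$. It cuts the exterior of $\kappa$ into the handlebodies $P_2\cup P_3$ and $U'$. It is incompressible in the first by (H1), (H3) and Lemma~\ref{comp}(1).

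On the second side, $\om_1$ is carried through $L$ to a circle $\om^\ell g$. Here $\om,g$ is a basis of $\pi_1(T_s)$, and we may choose the filling so that $\ell$ is large. Write $\pi_1(U')=\langle\om,y\rangle$. For large $\ell$ the word $\om^\ell g$ is not a proper power. In a primitive cyclic word, one generator occurs only with exponent $\pm1$, and the exponents of the other differ by at most one \cite{CMZ}. So $\om^\ell g$ is primitive only if $g=\om^ay^{\pm1}\om^b$. In that case $\pi_1(T_s)\to\pi_1(U')$ would be onto, and $U'$ would be trivial. Hence $F_1$ is incompressible.

By Lemma~\ref{em}, $(P_2\cup P_3)(\om_1)$ has the form $\mathbb D^2(*,*)$. This manifold is $P_3(\mu)$, where $\mu$ is the meridian of the solid torus $P_2(\om_1)$, and $\Delta(\mu,\om_2)=p\ge2$. On the other hand, $P_3(\om_2)$ is a solid torus by (I) and (H2).

Fill the top of $P_3(J)$ along any of the infinitely many slopes that meet the fiber of $P_3(\mu)$ once. The result has two cyclic fillings, $\mu$ and $\om_2$, at distance $p$. By the cyclic surgery theorem \cite{CGLS} it is not hyperbolic. So $P_3(J)$ is not hyperbolic. By (H4), $P_3$ is a primitive piece with circle $\om_2$. This contradicts Proposition~\ref{other}, and proves (III).

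Let $\om_3$ and $p'$ be the circle and the index of $P_3$. By (I) and (H2), $\om_2$ and $\om_3$ meet once in $T_2$.

\smallskip
(IV) {\it $U'$ is basic for $\om_3,\om$.}

Suppose not. The region $U$ is not basic either, since it has two pieces. Then neither region has an essential disk that misses $\om$ and meets $\om_3$ at most once. For such a disk, or the frontier of a neighborhood of its union with $\om_3$, would contradict Lemmas~\ref{four} and~\ref{comp}(1).

We claim that $\om_3$ meets $u$ coherently. If not, apply (II) to $\zeta=\om_3$. Let $\Sigma\subset W$ be the frontier of the companion $V$ of $\om_3\subset T_2$. The curve $\om'$ bounds no disk in $W$, for otherwise (H3) would make $U'$ basic. A $u$-compression of $\Sigma$ cannot lie in $V$, because $p'\ge2$. Nor can it lie in $W\setminus V\cong U'$, by the previous paragraph and the minimality of $u\cap\om_3$. So Lemma~\ref{taylor}(b) gives $2\sigma\le0$, which proves the claim.

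Thus the meridian of the solid torus $U(\om)$ is at distance $|u\cap\om_3|\ge2$ from $\om_3$. The same argument with $U$ and $U'$ interchanged applies to $U'(\om)$. Since $P_3(J)$ is a cable space with fiber $\om_3$, the manifold
\[
E(r)=U(\om)\cup P_3(J)\cup U'(\om)
\]
is Seifert fibered over the sphere with three exceptional fibers. This is impossible, since $E(r)=\mS^1\times\mS^2$.

\smallskip
(V) {\it The final contradiction.}

By (IV), $s=4$ and $\om$ is primitive in $W=P_3\cup P_4$. The roles of $U$ and $W$ are now symmetric. Let $v\subset F$ bound the nonseparating disk of $W$ that misses $\om$. Then $v$ and $\om_3$ lie in a once-punctured torus of $F$, and meet coherently in $p'$ points.

Since $W(u)$ is a solid torus with meridian $\om$, the curve $u$ is primitive in $W$ and homologous to $\pm\om$. By Nielsen's theorem, $u$ is conjugate to $\om^{\pm1}$. Hence some nonseparating disk of $W$ misses both curves \cite{Zi}, and its boundary is $v$. The disjoint curves $u,v$ are not parallel in $F$. So they cut the torus into two annuli, one containing $z$ and the other $w$. Put all curves in minimal position.

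If $\om_3$ is not coherent with $u$, then in the annulus containing $z$ it has an arc that cuts off $z$ and has both ends on $u$. If $\om_2$ is not coherent with $v$, then it has such an arc with both ends on $v$. Two such arcs meet at least twice, whereas $|\om_2\cap\om_3|=1$. So by symmetry we may assume that $\om_2$ is coherent with $v$.

Then $\om_2\cup v$ cuts the torus into $p\ge2$ squares, each crossed by one arc of $u$. The punctures lie in a single square of $\om_2\cup u$, on opposite sides of $v$. So they lie in different squares of $\om_2\cup v$.

The curve $v$ cuts $\om_3$ into $p'\ge2$ parallel arcs, and one of these misses $\om_2$. That arc crosses a square with at most one puncture, so it meets $u$ once. The arcs parallel to it do the same. Therefore $\om_3$ is coherent with $u$, and
\[
|\om_3\cap u|=p',\qquad|\om_2\cap v|=p .
\]

Now cut $F$ along $\om_2$. Then $u$ becomes $p$ arcs joining the two copies of $\om_2$, all disjoint from $\partial D$. The circle $\om_3$ becomes one such arc, disjoint from $J$. If it missed one of the arcs of $u$, then $|J\cap\partial D|\le4$, and $P_1$ would be trivial by \S\ref{rat}. Hence $p'\ge p$, and symmetrically $p\ge p'$.

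So the nonseparating curve $u$ has algebraic intersection $\pm p$ with both members of the basis $\om_2,\om_3$ of the torus. This is impossible for $p\ge2$.
\end{proof}

\begin{proof}[Proof that the list in Theorem~\ref{main} is complete]
We use Proposition~\ref{join}. Recall that $n\ge2$ requires a cusped piece of order $0$ or $1$, and that $n\ge3$ requires order $0$.

Suppose that there are at least two cusped pieces. By Proposition~\ref{twoprop}, $MS(K)=\Delta^{N-1}*\cA_m*\cA_n$ with $2\le N\le4$ and $m,n\ge1$. If $N=2$, then $m,n\le2$ by Lemma~\ref{all}.

Suppose that there is exactly one cusped piece, of order $0$ or $1$. If its block has $k\ge1$, then $MS(K)=\Delta^{N-2}*\cB_n$ with $N\le3$, by Proposition~\ref{own}. Otherwise $MS(K)=\Delta^{N-1}*\cA_n$ by Proposition~\ref{other}. For order $0$ we have $2\le N\le4$, by Lemma~\ref{all} and Proposition~\ref{zero}. For order $1$ we have $n\le2$, and $N\le5$ by Proposition~\ref{finite}.

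In the remaining cases every $n$ equals $1$, and Proposition~\ref{finite} gives a complex in part (1).
\end{proof}

\section{Examples}\label{examples}

It suffices to construct roots. At a cusped piece of order $0$ we obtain any $n\ge2$ by taking for $M_j$ the exterior of a sum of $n$ prime knots. At a cusped piece of order $1$ we obtain $n=2$ from a torus knot exterior, glued so that its fiber is $r$. A hyperbolic $M_j$ gives $n=1$. In each case, varying $M_j$ gives infinitely many knots.

\subsection{Cusped pieces of order zero}
As in \cite[\S8.5]{V2}, we use Myers' excellent arcs. Let $(B,J)$ be a handlebody pair, trivial or not, which is basic for $\om,\om'$. It consists of two solid tori with longitudes $\om,\om'$, joined by a 1-handle.

Let $E$ be a solid torus or a connected sum of two solid tori. Choose two disjoint meridional annuli in $\partial E$, on different components in the second case. Embed the solid tori of $B$ as collars of these annuli, with $\om,\om'$ as the cores of the annuli. By \cite[Theorem 1.1]{My}, we can embed the 1-handle so that $W=\operatorname{cl}(E\setminus B)$ is irreducible, boundary irreducible, atoroidal and anannular. Let $K=J$. Then $Y=E\setminus\operatorname{int}N(K)$ is the union of $B$ and $W$ along two incompressible pants, so it is irreducible.

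Consider an incompressible torus meeting these pants minimally. It is cut into annuli. Those in $W$ are parallel to annuli of $W\cap\partial Y$. The same holds in $B$, because $J,\om,\om'$ are pairwise nonhomotopic in $B$ and have no companion annuli. So the torus is peripheral. Also $Y$ is not Seifert fibered, since $W$ is not an $I$-bundle. Hence $Y$ is hyperbolic.

If $E$ is a solid torus, then the region complementary to $B$ is a block of order $0$ with $Z=W$. It has $k=1$ by Proposition~\ref{own}. This gives $\Delta^0*\cB_n$ for $B$ trivial and $\Delta^1*\cB_n$ for $B$ nontrivial, for all $n\ge1$.

If $\partial E$ has two components, then there are two cusped pieces of order $0$. By Proposition~\ref{twoprop}, $W$ is a single piece. This gives $\Delta^d*\cA_m*\cA_n$ for $d=2,3$ and all $m,n\ge1$. Finally, take $B$ trivial and twist one cusp away. What remains is one cusped piece and the nonannular piece $W$, and this gives $\Delta^1*\cA_n$ for all $n\ge1$.

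\subsection{The Borromean rings and the Whitehead link}
Let $K$ bound the plumbing of two untwisted, unknotted annuli, and let $O_1,O_2$ encircle the two bands. This link is the Borromean rings. The cores of the bands are isotopic to meridians of $O_1$ and $O_2$, on opposite sides of the surface. So there are two cusped pieces of order $1$. There are no other pieces, because $\pm1$ surgery on both $O_i$ makes $K$ fibered. This gives $\Delta^1*\cA_2*\cA_2$.

Surgery on $O_2$ alone gives the Whitehead link, which has a single piece. This gives $\Delta^0$ and $\Delta^0*\cA_2$; compare \cite{Ba}.

\subsection{Five pieces}
The last example is of the kind found in \cite{V1,ET}, and we verify it directly. Use a base point on $K$, and bases $(g,h)$ of $\pi_1(T)$ with $\partial T=ghg^{-1}h^{-1}$.

For odd $a$, surgery on a level copy of $h$ in $T\times I$ gives a simple region of index $2$ in which $h=x^2$ and the top basis is $(gx^a,h)$. Surgery on $g$ similarly gives $g=x^2$ and the top basis $(g,hx^a)$. Starting from $(g_0,h_0)$, stack four such regions:
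\begin{align*}
h_0&=x_1^2,& g_1&=g_0x_1; & g_1&=x_2^2,& h_1&=h_0x_2^{-1};\\
h_1&=x_3^2,& g_2&=g_1x_3^3; & g_2&=x_4^2,& h_2&=h_1x_4^{-1}.
\end{align*}
Close up the stack with $T\times I$ minus a level copy of $g_0$. This cusped region has top basis $(g_0,h_0)$ and bottom basis $(g_0,h_0c)$, where $c$ commutes with $g_0$. Identify its bottom basis with $(h_2^{-1},h_2g_2h_2^{-1})$, which has the same commutator as $(g_2,h_2)$.

Adjacent regions have circles that meet once. So their annuli cannot fit together into an essential torus, and the resulting manifold $Y$ is hyperbolic.

Let $E=Y\cup N(K)$. In $\pi_1(E)$ the last gluing eliminates $c$ and adds the single relation $g_0=h_2^{-1}$. We find
\[
g_0=x_2^2x_1^{-1},\qquad x_2=x_3^{-2}x_1^2,\qquad x_4=x_2^2x_1^{-1}x_3^2 .
\]
The remaining relation $x_4^2=x_2^2x_3^3$ reduces to $x_1x_3^{-2}x_1=x_3$. With $t=x_1x_3^{-1}$, it says that $x_3=t^2$. Thus $x_1=t^3$, $x_2=t^2$ and $g_0=t$. So $\pi_1(E)$ is infinite cyclic and is generated by $g_0$.

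Hence $E$ is a solid torus, and the cusped piece has order $1$. There are five blocks, so we obtain $\Delta^4$ and $\Delta^4*\cA_2$.

\begin{proof}[Proof of the realization part of Theorem~\ref{main}]
The examples above give every complex on the list except $\Delta^2*\cB_1$. That complex is realized by infinitely many hyperbolic knots, by \cite[Theorem 1(3)]{V2}.
\end{proof}

\end{document}
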